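# A trace formula proof of Sakagaito's Gersten theorem in mixed characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be a local ring of a smooth algebra over a discrete valuation ring of mixed characteristic. Sakagaito proved that $H^{n+1}_{\text{ét}}(R,\mathbb Z/p^r(n))$ injects into the cohomology of the fraction field, and that its image is cut out by conditions in codimension one. We give a short proof. An unramified class is extended to $R$ explicitly, as a single trace from a finite étale $R$-algebra. The formula is checked in characteristic zero, so the theory of $p$-adic vanishing cycles is not needed.

## 1. Introduction

Fix integers $m\ge1$ and $n\ge0$. Let $\Lambda(n)=\mathbb Z/m(n)$ be Bloch's cycle complex $T\mapsto z^n(T,2n-*)\otimes\mathbb Z/m$, with $\Lambda(-1)=0$. Put
$$H^q(T,n)=H^q_{\text{ét}}(T,\Lambda(n)),\qquad \mu=\mu_m^{\otimes n}.$$

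Throughout, $A$ is a discrete valuation ring with uniformizer $\pi$ and with fraction field $K$ of characteristic zero. Let $R$ be a local ring of a smooth $A$-algebra, with fraction field $F$ and residue field $\kappa$. For a prime $\mathfrak p\subset R$ of height one, let $F^{sh}_{\mathfrak p}$ be the fraction field of the strict henselization of $R_{\mathfrak p}$. Set
$$H^{n+1}(F,n)'=\ker\Big(H^{n+1}(F,n)\to\prod_{\operatorname{ht}\mathfrak p=1}H^{n+1}(F^{sh}_{\mathfrak p},n)\Big).$$

**Theorem.** *The sequence*
$$0\to H^{n+1}(R,n)\to H^{n+1}(F,n)'\xrightarrow{(\partial_{\mathfrak p})}\bigoplus_{\operatorname{ht}\mathfrak p=1}H^n(\kappa(\mathfrak p),n-1)$$
*is exact.*

The residue maps $\partial_{\mathfrak p}$ are defined in §3. For $A$ of mixed characteristic $(0,p)$ and $m=p^r$, this is Sakagaito's main theorem [S1, Theorem 1.1]. Nothing is assumed about ramification, roots of unity or residue fields, and neither ring need be henselian. In §6 we deduce the global form [S1, Theorem 4.6]. The rigidity theorem and the local-global application in [S1] are separate results and are not treated here.

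### Previous work

The proof in [S1] obtains injectivity from the Gersten theorem in equal characteristic. It obtains exactness in the middle by induction on the dimension, removing a regular subscheme of codimension two at each step. The $p$-primary part of that step uses the comparison of the cycle complex with $p$-adic étale Tate twists, and Sato's purity theorem for them [Sa, Theorem 4.4.7]. Sato's theorem rests on the Bloch–Kato–Hyodo analysis of $p$-adic vanishing cycles.

Later work gives related results.

- Sakagaito [S2] extends the sequence to a full Gersten resolution when $m=p$ and $\mu_p\subset A$, taking the Theorem as an input.
- Lüders [Lü] proves a full resolution for Tate twists in the Nisnevich topology, for $A$ henselian with perfect residue field. He uses the Schmidt–Strunk presentation lemma and Sato's projective bundle formula.
- Bouis and Kundu [BK] simplify and generalize that presentation lemma, again Nisnevich-locally.
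- Gaidai-Turlov [GT] treats Zariski local rings, with coefficients prime to $p$.

### What is new

The contribution is the proof. Write $R=\mathcal O_{X,x}$, with $x$ in the special fibre of a smooth $A$-scheme $X$. An unramified class $\alpha$ over $F$ extends to a class $\alpha_V$ on an open set $V\subset X$ that is dense in the special fibre near $x$. We construct a finite étale $R$-scheme $D$ and a map $h:D\to V$ such that
$$\alpha=\operatorname{Tr}_{D/R}(h^*\alpha_V)\big|_F. \tag{1}$$
The right side visibly comes from $R$. The identity itself lives over $F$, where the coefficients are $\mu$ and cohomology is homotopy invariant. The same construction gives injectivity.

We invoke no purity theorem in codimension two, no Tate twists, no equal characteristic Gersten theorem, no presentation lemma and no projective bundle formula. There is no induction, and all $m$ are treated together. We do use the basic properties of the cycle complex listed in §2. They are also used in [S1], where they are already needed to define $\partial_{\mathfrak p}$.

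Using transfers on a relative curve to prove injectivity and purity is an idea of Voevodsky [V1] and of Ojanguren–Panin [OP]; see also [PZ]. The role of the generic point of the special fibre goes back to Gillet–Levine [GiL]. The proof of Lemma 2 adapts the contraction argument of [BLR, §6.7]. Levine [L2, §10] also uses contractions of relative curves to prove a moving lemma.

## 2. Standard facts

We use Mayer–Vietoris sequences, the invariance of étale cohomology under nilpotent thickenings, its compatibility with filtered limits of affine schemes, and the following two facts.

**(E1) Homotopy invariance** [SGA4, XV, 2.2]. For a noetherian $\mathbb Q$-algebra $L$, the map $H^q(L,\mu)\to H^q(\mathbb A^1_L,\mu)$ is bijective.

**(E2) Traces** [SGA4, XVII, 6.2.3]. For a finite locally free map $f:T'\to T$ and an abelian étale sheaf $\mathcal G$ on $T$, there is a trace $f_*f^*\mathcal G\to\mathcal G$. It is functorial in $\mathcal G$ and compatible with base change and composition. Its composite with $\mathcal G\to f_*f^*\mathcal G$ is multiplication by $\deg f$. Since $f_*$ is exact, it induces maps $\operatorname{Tr}_{T'/T}:H^q(T',f^*\mathcal G)\to H^q(T,\mathcal G)$, also when $\mathcal G$ is a complex.

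Now let $T$ be essentially smooth over a field or a discrete valuation ring. Write $H^q_M(T,n)$ for the cohomology of the complex $z^n(T,2n-*)\otimes\mathbb Z/m$. It agrees with Zariski hypercohomology [Ge, Theorem 3.2].

**(M1) Vanishing** [Ge, Corollary 4.4]. If $T$ is local, then $H^q_M(T,n)=0$ for $q>n$.

**(M2) Localization** [L1; Ge, Theorem 3.2]. For $T$ essentially smooth over $A$, push-forward and restriction of cycles give a distinguished triangle
$$z^{n-1}(T/\pi,*)\to z^n(T,*)\to z^n(T[1/\pi],*)\to.$$

**(M3) Beilinson–Lichtenbaum** [V2; Ge, Theorem 1.2(2)]. The map $H^q_M(T,n)\to H^q(T,n)$ is bijective for $q\le n$. We need this only over fields.

**(M4) Étale realization** [GL1; GL2; Ge, Theorem 1.2(4) and §5]. If $m$ is invertible on $T$, then $\Lambda(n)_{\text{ét}}\simeq\mu$, compatibly with étale pullback and localization. Over a field of characteristic $p$, the complex $\mathbb Z/p^r(n)_{\text{ét}}$ has cohomology only in degree $n$.

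## 3. The residue map

This section is the usual codimension one argument; compare [Ge] and [S1, §2].

**Lemma 1.** *Suppose that $\pi$ is not a unit in $R$, and let $j:\operatorname{Spec}R[1/\pi]\to\operatorname{Spec}R$ be the inclusion. There is an exact sequence*
$$0\to H^{n+1}(R,n)\to\ker\Big(H^{n+1}(R[1/\pi],\mu)\to\Gamma(R,\mathbf R^{n+1}j_*\mu)\Big)\xrightarrow{\partial}H^n(R/\pi,n-1).$$

*Proof.* Let $i$ be the inclusion of the special fibre. Reducing (M2) modulo $m$ and sheafifying for the étale topology gives a distinguished triangle
$$i_*\Lambda(n-1)[-2]\to\Lambda(n)\to\mathcal J\to. \tag{2}$$
The stalks of $\mathcal H^q(\mathcal J)$ are colimits of groups $H^q_M(T[1/\pi],n)$, where $T$ runs through local rings of étale $R$-algebras. For $q>n$ these groups vanish, by (M1) and (M2). For $q\le n$ they equal $H^q(T[1/\pi],\mu)$, by (M3) and (M4). So the natural map $\mathcal J\to\mathbf Rj_*\mu$ identifies $\mathcal J$ with $\tau_{\le n}\mathbf Rj_*\mu$. By the truncation triangle, $H^{n+1}(R,\mathcal J)$ is the kernel in the statement.

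By the long exact sequence of (2), it remains to show that the push-forward
$$H^{n-1}(R/\pi,n-1)\to H^{n+1}(R,n)$$
is zero. Its source equals $H^{n-1}_M(R/\pi,n-1)$ by (M3). Hence it factors through $H^{n+1}_M(R,n)$, which is zero by (M1). ∎

By (2) and (M4), $\Lambda(n)_{\text{ét}}$ has no cohomology in negative degrees. So the usual limit arguments apply to the groups $H^q(-,n)$.

For $\mathfrak p$ of height one, apply Lemma 1 to the discrete valuation ring $R_{\mathfrak p}$, viewed as smooth over itself. The sheaf $\mathbf R^{n+1}j_*\mu$ then has generic stalk $0$ and closed stalk $H^{n+1}(F^{sh}_{\mathfrak p},\mu)$. We obtain an exact sequence
$$0\to H^{n+1}(R_{\mathfrak p},n)\to\ker\Big(H^{n+1}(F,n)\to H^{n+1}(F^{sh}_{\mathfrak p},n)\Big)\xrightarrow{\partial_{\mathfrak p}}H^n(\kappa(\mathfrak p),n-1). \tag{3}$$
This defines $\partial_{\mathfrak p}$, by the same triangle as in [S1].

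## 4. The trace formula

**Lemma 2.** *Let $C$ be a smooth affine curve over $R$ with a section $\Delta$. For every large $N$, there are an affine open neighbourhood $C'\subset C$ of $\Delta$ and a finite flat $R$-morphism $u:C'\to\mathbb A^1_R$ such that $u^{-1}(0)$ is the Cartier divisor $N\Delta$.*

*Proof.* Let $\bar C$ be the closure of $C$ in some projective space over $R$, and let $\mathcal I$ be the ideal sheaf of $\bar C\setminus C$. The section $\Delta$ is closed in $\bar C$ and lies in $C$. It is therefore an effective Cartier divisor on $\bar C$, and there are exact sequences
$$0\to\mathcal I((N-1)\Delta)\to\mathcal I(N\Delta)\to\mathcal O(N\Delta)|_\Delta\to0.$$
Since $\Delta$ is affine, the maps $H^1(\bar C,\mathcal I((N-1)\Delta))\to H^1(\bar C,\mathcal I(N\Delta))$ are surjective. Since $H^1(\bar C,\mathcal I)$ is a noetherian $R$-module, they are bijective for all large $N$. For such $N$, a generator of $\mathcal O(N\Delta)|_\Delta\cong R$ lifts to a global section $\sigma$ of $\mathcal I(N\Delta)\subset\mathcal O(N\Delta)$.

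Let $C'$ be the locus where $\sigma$ generates $\mathcal O(N\Delta)$. Then $\Delta\subset C'\subset C$, and $C'$ is affine because $C$ is. Let $\delta$ be the canonical section of $\mathcal O(N\Delta)$, with divisor $N\Delta$. The sections $\delta$ and $\sigma$ have no common zero, so they define a proper map $\bar C\to\mathbb P^1_R$. Its restriction over $\mathbb A^1_R$ is
$$u=\delta/\sigma:C'\to\mathbb A^1_R.$$
This map is proper and affine, hence finite, and $u^{-1}(0)=N\Delta$. On each fibre over $R$ it is a finite map of smooth curves, hence flat. So $u$ is flat by the fibrewise criterion. ∎

Write $R=\mathcal O_{X,x}$, where $X$ is integral and affine and has an étale map $(t_1,\dots,t_d):X\to\mathbb A^d_A$. Let $\iota:\operatorname{Spec}R\to X$ be the canonical map. In the fibre of $X\to\operatorname{Spec}A$ containing $x$, let $\xi$ be the generic point of the component through $x$. Thus $\xi$ has codimension at most one in $X$. We call a localization of an étale morphism *essentially étale*.

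**Proposition 3.** *Let $V\subset X$ be an open set containing $\xi$. There are a smooth affine $R$-curve $C$ with a section $\Delta$, a flat $A$-morphism $g:C\to X$ with $g\circ\Delta=\iota$, and a closed subscheme $D\subset C$, finite étale over $R$, with the following properties.*

*(a) The map $h=g|_D$ has image in $V$. If $\operatorname{char}\kappa>0$, it is essentially étale.*

*(b) For $L=R[1/\pi]$ or $L=F$, and for every $\beta\in H^q(C_L,\mu)$,*
$$\Delta^*\beta=\operatorname{Tr}_{D_L/L}(\beta|_{D_L}).$$

*Proof.* Let $p$ be the characteristic of $\kappa$ if this is positive, and let $p=1$ otherwise.

*The curve.* Choose $f\in\mathcal O(X)$ with $\xi\in X_f\subset V$. The point $x$ defines a rational point of $X\otimes_A\kappa$. The completed local ring there is $\kappa[[w_1,\dots,w_d]]$, where $w_i=t_i-t_i(x)$. This ring is faithfully flat over the local ring at $x$ of the fibre, so $f$ maps to a nonzero power series $\hat f$.

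There are positive multiples $e_1,\dots,e_d$ of $p$ such that
$$\hat f(s^{e_1},\dots,s^{e_d})\ne0\quad\text{in }\kappa[[s]]. \tag{4}$$
Indeed, let $w^a$ be the lexicographically least monomial of $\hat f$, take an integer $M>\sum a_i$, and put $e_i=pM^{d-i}$. Then every other monomial of $\hat f$ gives a higher power of $s$ than $w^a$ does.

Define $\gamma:\operatorname{Spec}R[s]\to\mathbb A^d_A$ by the functions $t_i+s^{e_i}$. It is the composite of the flat map $(t,s)$ to $\mathbb A^{d+1}_A$, an automorphism of $\mathbb A^{d+1}_A$, and a projection. So $\gamma$ is flat. Put
$$C=\operatorname{Spec}R[s]\times_{\gamma,\,\mathbb A^d_A}X,$$
and let $g$ be the second projection. Then $g$ is flat, and $C$ is affine and étale over $R[s]$. The pair $(s=0,\iota)$ defines a section $\Delta$. The series (4) is the expansion of $g^*f$ on $C_\kappa$ at the point $\Delta_\kappa$.

*The divisor.* Apply Lemma 2 with $N\equiv1\pmod{mp}$, and replace $C$ by $C'$. We get a finite flat map $u:C\to\mathbb A^1_R$ of degree $N$. Every component of the smooth curve $C_\kappa$ surjects onto $\mathbb A^1_\kappa$, and so contains $\Delta_\kappa$, the only point above $0$. Hence $C_\kappa$ is irreducible.

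By (4), $g^*f$ has finitely many zeros on $C_\kappa$. Since $N$ is invertible in $\kappa$, the map $u_\kappa$ is étale outside a finite set. Choose a closed point $c\in\mathbb A^1_\kappa$ outside the images of these two finite sets, with $\kappa(c)/\kappa$ separable of degree $\equiv1\pmod m$. If $\kappa$ is infinite, a rational point will do. If $\kappa$ is finite, there are closed points of every degree.

Lift the minimal polynomial of $c$ to a monic polynomial over $R$. Let $E\subset\mathbb A^1_R$ be its zero scheme, and put $D=u^{-1}(E)$. Then $D$ is finite flat over $R$ with étale closed fibre, so it is finite étale.

*Proof of (a).* The function $g^*f$ is nonzero at the closed points of $D$, so it is a unit on $D$. Hence $h(D)\subset V$.

Since $D$ is étale over $R$, it is essentially smooth over $A$, and the $dt_i$ coming from $R$ form a basis of $\Omega^1_{D/A}$. We have
$$h^*dt_i=dt_i+e_is^{e_i-1}ds.$$
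If $\operatorname{char}\kappa>0$, the last term vanishes at every closed point of $D$, because $p\mid e_i$. So $h$ is essentially étale by the Jacobian criterion.

*Proof of (b).* Base change everything to the $\mathbb Q$-algebra $L$. By (E1), the trace of $\beta$ along $u$ is the pullback to $\mathbb A^1_L$ of a class $b\in H^q(L,\mu)$. We compute $b$ in two ways, using (E2).

First restrict to $0\in\mathbb A^1_L$. By invariance under nilpotent thickenings, $\beta|_{N\Delta}$ is the pullback of $\Delta^*\beta$. Therefore
$$b=\operatorname{Tr}_{N\Delta/L}(\beta|_{N\Delta})=N\cdot\Delta^*\beta=\Delta^*\beta.$$
Next restrict to $E$. This gives $b|_E=\operatorname{Tr}_{D/E}(\beta|_D)$, and therefore
$$\operatorname{Tr}_{D/L}(\beta|_D)=\operatorname{Tr}_{E/L}(b|_E)=\deg(E/L)\cdot b=b.\qquad∎$$

## 5. Proof of the Theorem

**Proposition 4.** *The following hold in every degree $q$.*

*(i) The map $H^q(R[1/\pi],\mu)\to H^q(F,\mu)$ is injective.*

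*(ii) If $\alpha\in H^q(F,n)$ extends to $R_{\mathfrak p}$ for every prime $\mathfrak p$ of height one, then $\alpha$ extends to $R$.*

*Proof.* (i) Let $\alpha$ be in the kernel. After shrinking $X$ around $x$, it comes from a class $\tilde\alpha\in H^q(X_K,\mu)$ that vanishes off a proper closed subset $Z\subset X_K$. Let $V$ be the complement of the closure of $Z$ in $X$. The only generization of $\xi$ in $X_K$ is the generic point, so $\xi\in V$.

Apply Proposition 3 with $L=R[1/\pi]$ and $\beta=g^*\tilde\alpha$. Since $h$ maps $D_L$ into $X_K\setminus Z$, we get
$$\alpha=\Delta^*\beta=\operatorname{Tr}_{D_L/L}(h^*\tilde\alpha)=0.$$

(ii) The class $\alpha$ extends to a dense open subset of $X$. So it fails to extend to the local ring at only finitely many points of codimension one. By hypothesis, none of these specializes to $x$. After shrinking $X$ around $x$, we may therefore assume that each point of codimension at most one has a neighbourhood to which $\alpha$ extends. In particular, $\alpha$ extends to a class $\alpha_V\in H^q(V,n)$ for some open $V\ni\xi$. Apply Proposition 3 to this $V$.

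The class $h^*\alpha_V\in H^q(D,n)$ is defined. If $\operatorname{char}\kappa>0$, this is because $h$ is essentially étale. If $\operatorname{char}\kappa=0$, then $h$ factors through $V[1/m]$, where the coefficients are $\mu$. In both cases, by (M4), its restriction to $D_F$ is the usual pullback with coefficients $\mu$. Since $D$ is finite étale over $R$, (E2) gives a class
$$\operatorname{Tr}_{D/R}(h^*\alpha_V)\in H^q(R,n).$$
We show that it restricts to $\alpha$.

The map $g_F:C_F\to X$ is flat. So it sends generic points to the generic point, and closed points to points of codimension at most one. In particular, $W=g_F^{-1}(V)$ is the complement of finitely many closed points of the curve $C_F$.

We claim that $g_F^*\alpha_V\in H^q(W,\mu)$ extends to $C_F$. Let $y\in C_F\setminus W$, and choose an extension $\alpha'$ of $\alpha$ to a neighbourhood of $g_F(y)$. The classes $\alpha'$ and $\alpha_V$ agree on some dense open set $U$ contained in both domains. The set $g_F^{-1}(U)\cup\{y\}$ is open in $C_F$ and meets $W$ in $g_F^{-1}(U)$. By Mayer–Vietoris, $g_F^*\alpha'$ on this set and $g_F^*\alpha_V$ on $W$ glue to a class on $W\cup\{y\}$. Adding the missing points one at a time gives an extension $\beta\in H^q(C_F,\mu)$.

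Both $\Delta_F$ and $D_F$ lie in $W$. So Proposition 3(b) gives
$$\alpha=\Delta^*\beta=\operatorname{Tr}_{D_F/F}(\beta|_{D_F})=\operatorname{Tr}_{D/R}(h^*\alpha_V)\big|_F.$$
This is formula (1). ∎

*Proof of the Theorem.* The map $H^{n+1}(R,n)\to H^{n+1}(R[1/\pi],\mu)$ is injective. This is trivial if $\pi$ is a unit in $R$, and follows from Lemma 1 otherwise. By Proposition 4(i), $H^{n+1}(R,n)$ therefore injects into $H^{n+1}(F,n)$.

By (3), a class in $H^{n+1}(F,n)$ extends to $R_{\mathfrak p}$ if and only if it vanishes over $F^{sh}_{\mathfrak p}$ and is killed by $\partial_{\mathfrak p}$. Every class extends to all but finitely many $R_{\mathfrak p}$, so $(\partial_{\mathfrak p})$ maps $H^{n+1}(F,n)'$ into the direct sum. Its kernel consists exactly of the classes that extend to every $R_{\mathfrak p}$. By Proposition 4(ii), these are exactly the classes that extend to $R$. ∎

## 6. The global form

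Let $\epsilon$ be the morphism from the étale site to the Zariski site. Sakagaito's generalized Brauer group is
$$H_{\mathrm B}^{n+1}(T)=\Gamma\big(T,\mathbf R^{n+2}\epsilon_*\mathbb Z(n)_{\text{ét}}\big).$$

**Corollary.** *Let $\mathfrak X$ be a connected noetherian scheme, essentially smooth over a Dedekind domain of mixed characteristic, with function field $F$. Then*
$$H_{\mathrm B}^{n+1}(\mathfrak X)=\bigcap_{y\in\mathfrak X^{(1)}}H_{\mathrm B}^{n+1}(\mathcal O_{\mathfrak X,y})\quad\text{inside }H_{\mathrm B}^{n+1}(F),$$
*and the following sequence is exact:*
$$0\to H_{\mathrm B}^{n+1}(\mathfrak X)\to\ker\Big(H_{\mathrm B}^{n+1}(F)\to\prod_{y\in\mathfrak X^{(1)}}H_{\mathrm B}^{n+1}(F_y^{sh})\Big)\to\bigoplus_{y\in\mathfrak X^{(1)}}H_{\mathrm B}^{n}(\kappa(y)).$$

*Proof.* We have $\mathbf R\epsilon_*\mathbb Q(n)_{\text{ét}}\simeq\mathbb Q(n)_{\mathrm{Zar}}$, and this complex has no cohomology above degree $n$ [Ge, Proposition 3.6 and Corollary 4.4]. Hence
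$$\mathbf R^{n+2}\epsilon_*\mathbb Z(n)_{\text{ét}}=\mathbf R^{n+1}\epsilon_*\mathbb Q/\mathbb Z(n)_{\text{ét}}.$$
The stalk of this sheaf at a point with local ring $R$ is
$$H_{\mathrm B}^{n+1}(R)=\varinjlim_m H^{n+1}_{\text{ét}}(R,\mathbb Z/m(n)).$$

By the Theorem, every stalk injects into $H_{\mathrm B}^{n+1}(F)$. So the sheaf is a subsheaf of a constant sheaf on an irreducible space, and its group of global sections is the intersection of its stalks.

Suppose that a class lies in every stalk of codimension one. Represent it with coefficients $\mathbb Z/m$. The representative extends at all but finitely many points of codimension one, and at all of them after $m$ is replaced by a multiple. By Proposition 4(ii), the class lies in every stalk. This proves the equality. The exact sequence follows from the equality and the colimit of (3) over $m$. ∎
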